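\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[numbers,square,sort&compress]{natbib}

\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\sth}{{\scriptscriptstyle\rm I\hspace{-1pt}I\hspace{-1pt}I}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bz}{\bar z}
\newcommand{\bet}{\bar\eta}
\newcommand{\fgo}{\mathfrak{f}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hgo}{\mathfrak{h}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rvac}{|0\rangle}
\newcommand{\Pfp}{P^+_f}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the action formulas\\[2mm] for $\mathfrak{so}_3$-invariant Bethe vectors}

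\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the off-shell Bethe vectors of $\mathfrak{so}_3$-invariant integrable models, defined as projections of products of currents in the Yangian double. We give a short proof of the theorem of Liashyk, Pakuliak, Ragoucy and Slavnov on the action of the monodromy matrix elements on these vectors. A shifted square root of $T_{3,3}(u)$ turns the projection into a product of commuting operators. One anti-automorphism and two identities in two variables then give all nine action formulas at once. The proof uses neither the Drinfeld coproduct nor the zero modes method.
\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz \cite{FST79}, the Bethe equations, the recursions for Bethe vectors and their scalar products all follow from the action of the monodromy matrix elements on off-shell Bethe vectors. For $\mathfrak{so}_3$-invariant models this action was found by Liashyk, Pakuliak, Ragoucy and Slavnov \cite[Theorem~4.1]{LPRS19}, with the Bethe vectors defined by the projection method \cite{EKhP07}.

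Their proof expands the projection of a product of currents by means of the Drinfeld coproduct. From this expansion it computes the actions of $T_{1,3}$, $T_{2,3}$, $T_{3,3}$ and of a zero mode. The other six entries are then reached one at a time, each through a commutator of two sums over partitions. Later works extend the result to higher rank and reduce the input to the actions of the upper right entry and of the zero modes \cite{LP21,LPR26a}. This input is again obtained by the projection method \cite{LP21,LPR26b}, and the other entries are again reached by successive commutators.

Here we prove the $\mathfrak{so}_3$ theorem in a different way. We collect the nine entries into a polynomial $\sT(z|x,y)$ in two auxiliary variables and show that
\begin{equation*}
\sT(z|x,y)=t(z)\,t(z+c/2),\qquad [t(u),t(v)]=0.
\end{equation*}
On the vectors $t(u_1)\cdots t(u_r)\rvac$ the operator $\sT(z|x,y)$ therefore just adds two parameters. These vectors differ from the Bethe vectors by two exponentials in a shuffle algebra, and removing the exponentials gives the theorem. No coproduct, no zero mode action and no separate treatment of the entries is needed. From the theory of the Yangian double we take only the definition of the projection and two of the defining relations for the currents.

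Several ingredients have known sources. The factorization is a form of fusion \cite{KRS81}, which underlies the isomorphism $Y(\mathfrak{so}_3)\simeq Y(\mathfrak{sl}_2)$ of \cite{AMR06} and the spinor Bethe ansatz \cite{R91,KK19,Reg21}. It is remarked in \cite{LPRS19} that under this isomorphism the Bethe vectors agree with those of a $\mathfrak{gl}_2$ model. That remark guided our approach, but we assume neither it nor the isomorphism. In $\mathfrak{gl}_2$ terms $t(u)$ is a modified creation operator \cite{BS18,BSV18}. The shuffle product is that of Feigin and Odesskii \cite{FO97}; for other uses of shuffle exponentials see \cite{GN25}.

Section~\ref{S-model} fixes the model and the notation. In section~\ref{S-Gauss} we recall the currents and introduce the square root of $T_{3,3}(u)$. Section~\ref{S-BV} contains a product formula for the Bethe vectors and the statement of the theorem, which is proved in section~\ref{S-proofs}.

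\section{Definition of the $\mathfrak{so}_3$-invariant model}\label{S-model}

Put $i'=4-i$, and equip $\CC^3$ with its standard basis $e_1,e_2,e_3$ and the bilinear form $\langle p,q\rangle=\sum_i p_iq_{i'}$. The adjoint of a matrix $X$ for this form is $(X^t)_{i,j}=X_{j',i'}$. Fix a constant $c\neq0$ and write $\hbar=c/2$. The $R$-matrix of \cite{ZZ79} is
\begin{equation}\label{Rmat}
R(u,v)=\mathbf{I}\otimes\mathbf{I}+\frac{c\,\mathbf{P}}{u-v}-\frac{c\,\mathbf{Q}}{u-v+\hbar},
\end{equation}
where $\mathbf{P}=\sum_{i,j}\mathcal{E}_{ij}\otimes\mathcal{E}_{ji}$, $\mathbf{Q}=\sum_{i,j}\mathcal{E}_{ij}\otimes\mathcal{E}_{i'j'}$, and $\mathcal{E}_{ij}$ are the matrix units. The Yangian $Y(\mathfrak{so}_3)$ is generated by the coefficients of the monodromy matrix $T(u)=\mathbf{I}+O(u^{-1})$, subject to
\begin{equation}\label{rtt}
R(u,v)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,R(u,v)
\end{equation}
and to $T^t(u-\hbar)T(u)=T(u)T^t(u-\hbar)=\mathbf{I}$. Here $T_1=T\otimes\mathbf{I}$ and $T_2=\mathbf{I}\otimes T$.

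Let $S$ be a constant matrix with $S^tS=\mathbf{I}$. The $R$-matrix commutes with $S\otimes S$ and is invariant under the transposition $t$ in both spaces. Hence
\begin{equation}\label{anti}
T(u)\mapsto S\,T^t(u)\,S^{-1}
\end{equation}
defines an anti-automorphism of $Y(\mathfrak{so}_3)$; see \cite[Section~2]{AMR06}. It interchanges the two conditions written after \eqref{rtt}.

A model is any representation of $Y(\mathfrak{so}_3)$ with a vector $\rvac$ such that
\begin{equation}\label{vac}
T_{i,j}(u)\rvac=0\quad(i>j),\qquad T_{i,i}(u)\rvac=\lambda_i(u)\rvac.
\end{equation}

We use the rational functions
\begin{equation}\label{fgh}
\ggo(u,v)=\frac{\hbar}{u-v},\qquad \fgo(u,v)=1+\ggo(u,v),\qquad \hgo(u,v)=\frac{u-v+\hbar}{\hbar}.
\end{equation}
Note that $\fgo(u,u+\hbar)=0$. A bar denotes a set of parameters, and $\bv_k=\bv\setminus\{v_k\}$. A set in an argument of the functions \eqref{fgh}, or of a one-variable series with commuting values, stands for the product over this set. Empty products equal $1$. Series with shifted arguments are re-expanded at infinity. An identity between series in $u^{-1},v^{-1},\dots$ with rational coefficients is understood after clearing denominators.

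\section{Gauss coordinates and currents}\label{S-Gauss}

\subsection{The last column of the monodromy matrix}

We need only two Gauss coordinates,
\begin{equation*}
k(u)=T_{3,3}(u),\qquad F^+(u)=T_{2,3}(u)\,T_{3,3}(u)^{-1},
\end{equation*}
which are denoted by $k^+_3(u)$ and ${\rm F}^+_{3,2}(u)$ in \cite{LPRS19}. The vector $e_3\otimes e_3$ is a left and right eigenvector of $R(u,v)$ with eigenvalue $1+c/(u-v)$. Thus \eqref{rtt} gives $[k(u),k(v)]=0$.

At $v=u+c$ this eigenvalue vanishes. Then \eqref{rtt} says that the tensor $X_{i,j}=T_{i,3}(u)T_{j,3}(u+c)$ is annihilated by $R(u,u+c)=1-\mathbf{P}+2\mathbf{Q}$. Since $(1-\mathbf{P})X$ is antisymmetric and $\mathbf{Q}X$ is symmetric, both vanish. Therefore $X_{i,j}=X_{j,i}$ and
\begin{equation*}
-2X_{1,3}=X_{2,2}=F^+(u)X_{3,2}=F^+(u)X_{2,3}=F^+(u)^2X_{3,3}.
\end{equation*}
Cancelling $k(u+c)$ on the right, we recover the known relation $-2T_{1,3}(u)=F^+(u)^2k(u)$ \cite{JL13,LPRS19}. So, for every $s\in\CC$,
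\begin{equation}\label{column}
-2T_{1,3}(u)+2s\,T_{2,3}(u)+s^2\,T_{3,3}(u)=\big(F^+(u)+s\big)^2k(u).
\end{equation}

\subsection{Yangian double and the projection}

The double $\mathcal{D}Y(\mathfrak{so}_3)$ is generated by $T^+(u)=T(u)$ and a second matrix $T^-(u)$, a series in non-negative powers of $u$. With $F^-(u)=T^-_{2,3}(u)T^-_{3,3}(u)^{-1}$, the current is
\begin{equation*}
F(u)=F^+(u)-F^-(u)=\sum_{\ell\in\mathbb{Z}}F[\ell]\,u^{-\ell-1}.
\end{equation*}
The relations of the current realization \cite{JYL20,LP20} include
\begin{align}
k(u)F(v)&=\frac{u-v+c}{u-v}\,F(v)k(u),\label{kF}\\
(u-v+\hbar)\,F(u)F(v)&=(u-v-\hbar)\,F(v)F(u).\label{FF}
\end{align}
Throughout this section, rational functions of $u$ and $v$ are expanded in powers of $u^{-1}$.

Let $U_F$ be the subalgebra generated by the modes $F[\ell]$ and the diagonal Gauss coordinates of $T^+(u)$. It factorizes as $U_F^-U_F^+$, where $U_F^-$ is generated by the $F[\ell]$ with $\ell<0$ and $U_F^+\subset Y(\mathfrak{so}_3)$ by the remaining generators. The projection is defined by $\Pfp(X_-X_+)=\varepsilon(X_-)X_+$ for $X_\pm\in U_F^\pm$, where the counit $\varepsilon$ sends every $F[\ell]$ to zero \cite{EKhP07,LPRS19}. All we use is that $\Pfp$ is the identity on $U_F^+$ and vanishes on the right ideal
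\begin{equation*}
J=\sum_{\ell<0}F[\ell]\,U_F.
\end{equation*}

We shall need \eqref{FF} for the half-currents. The splitting of $uF(u)$ into negative and non-negative powers is $(uF^+(u)-F[0])-(uF^-(u)-F[0])$. Splitting \eqref{FF} in both variables gives, for any signs $\sigma$ and $\tau$,
\begin{equation*}
(u-v+\hbar)F^\sigma(u)F^\tau(v)-(u-v-\hbar)F^\tau(v)F^\sigma(u)=\big[F[0],\,F^\sigma(u)+F^\tau(v)\big].
\end{equation*}
The case $\sigma=\tau$, $u=v$ reads $[F[0],F^\pm(u)]=\hbar F^\pm(u)^2$. Substituting this back, we get
\begin{equation}\label{half}
F^+(u)\big(\fgo(u,v)F^\pm(v)-\ggo(u,v)F^+(u)\big)=F^\pm(v)\big(\fgo(v,u)F^+(u)-\ggo(v,u)F^\pm(v)\big).
\end{equation}

\subsection{Shifted square root}

Let $K(u)=s^2+O(u^{-1})$ be a series over any algebra, where $s\in\CC\setminus\{0\}$. There is a unique series $p(u)=s+\sum_{n\ge1}p_nu^{-n}$ with $p(u)p(u+\hbar)=K(u)$. Indeed, the coefficient of $u^{-n}$ on the left is $2sp_n$ plus a polynomial in $p_1,\dots,p_{n-1}$. We call $p$ the {\it root} of $K$ with constant term $s$. Its coefficients are polynomials in those of $K$. In particular, an eigenvector of $K(u)$ is an eigenvector of $p(u)$, and the new eigenvalue is the root of the old one.

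Let $d(u)$, $\mu(u)$ and $\nu(u)$ be the roots with constant term $1$ of $k(u)$, $\lambda_3(u)$ and $\lambda_1(u)$, respectively. Then $[d(u),d(v)]=0$ and $d(u)\rvac=\mu(u)\rvac$. Put
\begin{equation*}
b(u)=F^+(u)\,d(u),\qquad b_s(u)=b(u)+s\,d(u)\quad(s\in\CC).
\end{equation*}

We claim that
\begin{equation}\label{dF}
d(u)F(v)=\fgo(u,v)F(v)d(u).
\end{equation}
Let $Z(u)$ be the difference of the two sides. The factor in \eqref{kF} is $\fgo(u,v)\fgo(u+\hbar,v)$, so \eqref{kF} can be written as
\begin{equation*}
d(u)Z(u+\hbar)+\fgo(u+\hbar,v)Z(u)d(u+\hbar)=0.
\end{equation*}
If $Z$ were nonzero, the leading coefficient of the left side in $u^{-1}$ would be twice that of $Z$. Hence $Z=0$.

The series $\ggo(u,v)(F^+(v)-F^+(u))$ contains only negative powers of $v$, while the series $\ggo(u,v)(F^-(v)-F^+(u))$ contains only non-negative ones. So \eqref{dF} splits into
\begin{equation}\label{dFpm}
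d(u)F^\pm(v)=\big(\fgo(u,v)F^\pm(v)-\ggo(u,v)F^+(u)\big)d(u).
\end{equation}
Multiplying by $F^+(u)$ on the left and using \eqref{half}, we find
\begin{equation}\label{bF}
b(u)F^\pm(v)=F^\pm(v)\big(\fgo(v,u)F^+(u)-\ggo(v,u)F^\pm(v)\big)d(u).
\end{equation}
For the lower sign this shows that, coefficient by coefficient,
\begin{equation}\label{bJ}
b(u)\,J\subset J.
\end{equation}
A similar property of $T_{1,3}(u)$ is used in \cite{LPRS19}. For the upper sign, the right side of \eqref{bF} equals $b(v)b(u)d(v)^{-1}$, by \eqref{dFpm} with $u$ and $v$ interchanged. Multiplying \eqref{bF} and \eqref{dFpm} by $d(v)$ on the right, we obtain
\begin{equation}\label{exch}
b(u)b(v)=b(v)b(u),\qquad d(u)b(v)=\fgo(u,v)\,b(v)d(u)-\ggo(u,v)\,b(u)d(v).
\end{equation}
In particular, $d(u)b(v)+b(u)d(v)=\fgo(u,v)b(v)d(u)+\fgo(v,u)b(u)d(v)$ is symmetric in $u$ and $v$. Hence
\begin{equation}\label{comm}
[b_s(u),b_s(v)]=0.
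\end{equation}
Finally, \eqref{dFpm} at $v=u+\hbar$ gives $d(u)F^+(u+\hbar)=F^+(u)d(u)$, and therefore
\begin{equation}\label{square}
b_s(u)\,b_s(u+\hbar)=\big(F^+(u)+s\big)^2k(u).
\end{equation}

\section{Universal Bethe vectors}\label{S-BV}

\subsection{Off-shell Bethe vectors as products}

For $\bu=\{u_1,\dots,u_r\}$ the off-shell Bethe vector of \cite{LPRS19} is
\begin{equation}\label{BV}
\BB(\bu)=\gamma(\bu)\,\Pfp\big(F(u_r)\cdots F(u_1)\big)\rvac,\qquad \gamma(\bu)=\prod_{i<j}\fgo(u_j,u_i),
\end{equation}
with rational functions expanded in the region $|u_r|\gg\dots\gg|u_1|$. Let us show by induction on $r$ that, coefficient by coefficient,
\begin{equation}\label{congr}
F(u_r)\cdots F(u_1)\equiv\gamma(\bu)^{-1}\,b(\bu)\,d(\bu)^{-1}\pmod J.
\end{equation}
This is trivial for $r=0$. Denote the left side by $X$. By \eqref{dF},
\begin{equation*}
F(z)X\equiv F^+(z)X=b(z)d(z)^{-1}X=\fgo(z,\bu)^{-1}\,b(z)\,X\,d(z)^{-1}.
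\end{equation*}
Every coefficient here is a finite sum. Since $J$ is a right ideal satisfying \eqref{bJ}, we may replace $X$ in the last expression by the right side of \eqref{congr}. This proves \eqref{congr} for $r+1$, with $u_{r+1}=z$.

The right side of \eqref{congr} has coefficients in $U^+_F$, so it is the projection of the left side. Thus
\begin{equation}\label{product}
\BB(\bu)=\mu(\bu)^{-1}\,b(u_1)\cdots b(u_r)\rvac.
\end{equation}
In particular, $\BB(\bu)$ is a symmetric power series in the $u_k^{-1}$, and two of its arguments may be set equal to $z$ and $z+\hbar$.

\subsection{Action of the monodromy matrix elements}

\begin{thm}[{\cite[Theorem~4.1]{LPRS19}}]\label{mainth}
Let $\bet=\{\bu,z,z+c/2\}$ and $s(i,j)=2^{i-j+1}(-1)^{\delta_{i1}+\delta_{j1}}$. For all $r\ge0$ and $1\le i,j\le3$, the vectors \eqref{BV} satisfy
\begin{equation}\label{main}
T_{i,j}(z)\,\BB(\bu)=s(i,j)\,\lambda_3(z)\sum
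\frac{\lambda_2(\bet_{\sth})}{\lambda_3(\bet_{\sth})}\,
\frac{\fgo(\bet_{\so},\bet_{\st})\,\fgo(\bet_{\so},\bet_{\sth})\,\fgo(\bet_{\st},\bet_{\sth})}
{\hgo(\bet_{\so},z)\,\hgo(z+\frac c2,\bet_{\sth})}\;\BB(\bet_{\st}),
\end{equation}
where the sum runs over the partitions $\bet=\bet_{\so}\sqcup\bet_{\st}\sqcup\bet_{\sth}$ with $\#\bet_{\so}=i-1$ and $\#\bet_{\sth}=3-j$.
\end{thm}

The next section proves this for all $i$ and $j$ simultaneously.

\section{Proofs}\label{S-proofs}

\subsection{Shuffle product and a binomial formula}

For two functions $\Phi$ and $\Psi$ on the subsets of $\bet$, define
\begin{equation}\label{shuffle}
(\Phi*\Psi)(\bv)=\sum_{\bv=\bv_{\so}\sqcup\bv_{\st}}\fgo(\bv_{\so},\bv_{\st})\,\Psi(\bv_{\st})\,\Phi(\bv_{\so}).
\end{equation}
The values may be operators, multiplied in the order shown. One factor may also be vector-valued if the other is scalar. The product is associative, because both bracketings of a triple product give the weight $\fgo(\bv_{\so},\bv_{\st})\fgo(\bv_{\so},\bv_{\sth})\fgo(\bv_{\st},\bv_{\sth})$. Its unit $\one$ equals $1$ on the empty set and $0$ elsewhere. Powers and exponentials of such functions refer to $*$.

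For a function $p(v)$ of one variable, let $\hat p$ take the value $p(v)$ on $\{v\}$ and vanish on sets of any other cardinality. If the values of $p$ commute, then
\begin{equation}\label{exp}
e^{\hat p}(\bv)=p(\bv)=\prod_{v\in\bv}p(v).
\end{equation}
Indeed, let $\#\bv=n$. The coefficient of $s^{-1}$ in the partial fraction expansion $\fgo(s,\bv)=1+\sum_k\ggo(s,v_k)\fgo(v_k,\bv_k)$ gives $\sum_k\fgo(v_k,\bv_k)=n$. Hence $\hat p^{\,n}(\bv)=n!\,p(\bv)$ by induction on $n$.

The second relation in \eqref{exch}, together with $\fgo-\ggo=1$, implies
\begin{equation*}
\fgo(u,v)\,d(v)b(u)+\fgo(v,u)\,d(u)b(v)=\fgo(u,v)\,b(v)d(u)+\fgo(v,u)\,b(u)d(v).
\end{equation*}
This says exactly that $\hat b*\hat d=\hat d*\hat b$. So $e^{\hat p+\hat q}=e^{\hat p}*e^{\hat q}$ whenever $p$ and $q$ are linear combinations of $b$ and $d$ with constant coefficients. Each such combination has commuting values by \eqref{comm}, and \eqref{exp} yields the binomial formula
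\begin{equation}\label{binom}
\prod_{v\in\bv}\big(p(v)+q(v)\big)=\sum_{\bv=\bv_{\so}\sqcup\bv_{\st}}\fgo(\bv_{\so},\bv_{\st})\,q(\bv_{\st})\,p(\bv_{\so}).
\end{equation}

\subsection{Factorization of the monodromy matrix}

Let $m(s)$ be the column vector with components $(-s^2/2,\,s,\,1)$, and put
\begin{equation}\label{gen}
\sT(u|x,y)=-2\,\big\langle m(-x),\,T(u)\,m(y)\big\rangle
=\begin{pmatrix}-2&2x&x^2\end{pmatrix}T(u)\begin{pmatrix}-y^2/2\\ y\\ 1\end{pmatrix}.
\end{equation}
By \eqref{column} and \eqref{square},
\begin{equation}\label{fact0}
\sT(u|s,0)=b_s(u)\,b_s(u+\hbar).
\end{equation}
One reflection extends this from the last column to the whole matrix.

Fix $x,y\in\CC$ with $x\ne0$. The components of $m(s)$ form a basis of the polynomials of degree at most $2$, so there is a matrix $S$ with $S\,m(s)=m(-x-s)$ for all $s$. It is an involution, and it is orthogonal because $\langle m(s),m(s')\rangle=-(s-s')^2/2$. The corresponding anti-automorphism \eqref{anti}, which we call $\varphi$, satisfies
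\begin{equation}\label{phiT}
\varphi\big(\sT(u|s,0)\big)=-2\,\big\langle S\,m(0),\,T(u)\,S\,m(-s)\big\rangle=\sT(u|x,s-x).
\end{equation}
In particular, $\varphi$ fixes $\sT(u|x,0)$. The factors in \eqref{fact0} commute, so $b_x$ and $\varphi(b_x)$ are both roots of $\sT(u|x,0)$ with constant term $x$. Hence $\varphi(b_x)=b_x$. Define
\begin{equation*}
a(u)=\varphi\big(d(u)\big),\qquad t(u)=\varphi\big(b_{x+y}(u)\big)=b_x(u)+y\,a(u).
\end{equation*}
Applying $\varphi$ to \eqref{fact0} and \eqref{comm} with $s=x+y$, we get
\begin{equation}\label{fact}
\sT(u|x,y)=t(u)\,t(u+\hbar),\qquad [t(u),t(v)]=0.
\end{equation}

The series $a(u)$ has commuting values and is the root of $\varphi(k(u))$ with constant term $1$. The coefficient of $s^2$ in \eqref{phiT} gives
\begin{equation*}
\varphi\big(k(u)\big)=T_{1,1}(u)-x\,T_{2,1}(u)-\tfrac12x^2\,T_{3,1}(u),
\end{equation*}
which acts on $\rvac$ by $\lambda_1(u)$. Therefore $a(u)\rvac=\nu(u)\rvac$. We put $\alpha(u)=\nu(u)/\mu(u)$. This series does not depend on $x$ or $y$.

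Now take \eqref{binom} with $(p,q)=(xd,b)$, and the image under $\varphi$ of \eqref{binom} with $(p,q)=(b_x,yd)$:
\begin{align*}
b_x(\bv)&=\sum_{\bv=\bv_{\so}\sqcup\bv_{\st}}\fgo(\bv_{\so},\bv_{\st})\,x^{\#\bv_{\so}}\,b(\bv_{\st})\,d(\bv_{\so}),\\
t(\bv)&=\sum_{\bv=\bv_{\so}\sqcup\bv_{\st}}\fgo(\bv_{\so},\bv_{\st})\,y^{\#\bv_{\st}}\,b_x(\bv_{\so})\,a(\bv_{\st}).
\end{align*}
In both sums the rightmost operator acts on $\rvac$ by a scalar. By \eqref{product}, the function $\VV(\bv)=\mu(\bv)^{-1}t(\bv)\rvac$ is thus
\begin{equation}\label{V}
\VV=e^{A}*\BB*e^{A'},
\end{equation}
where $A$ and $A'$ are supported on one-element sets, with $A(\{v\})=x$ and $A'(\{v\})=y\,\alpha(v)$. On the other hand, put $\bz=\{z,z+\hbar\}$. Since $\mu(\bz)=\lambda_3(z)$, the factorization \eqref{fact} gives
\begin{equation}\label{TV}
\sT(z|x,y)\,\VV(\bv)=\lambda_3(z)\,\VV(\bv\cup\bz),\qquad \bv\subset\bu.
\end{equation}

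\subsection{Action of the elements $T_{i,j}(z)$}

It remains to remove the exponentials from \eqref{TV}. Define two more functions supported on one-element sets:
\begin{equation*}
W(\{v\})=\frac{x}{\hgo(v,z)},\qquad W'(\{v\})=\frac{y\,\alpha(v)}{\hgo(z+\hbar,v)}.
\end{equation*}
For scalar $p$ and $q$, the value of $\hat p*\hat q-\hat q*\hat p$ on $\{u,v\}$ is $2\ggo(u,v)\big(p(u)q(v)-p(v)q(u)\big)$. Both $\hgo(u,z)-\hgo(v,z)$ and $\hgo(z+\hbar,v)-\hgo(z+\hbar,u)$ equal $1/\ggo(u,v)$, so
\begin{equation*}
A*W-W*A=W^2,\qquad W'*A'-A'*W'=W'^{\,2}.
\end{equation*}
These relations imply
\begin{equation}\label{split}
e^{A}=e^{A-2W}*(\one+W)^2,\qquad e^{A'}=(\one+W')^2*e^{A'-2W'}.
\end{equation}
Indeed, $N(\theta)=(\one+\theta W)^2$ satisfies $dN/d\theta+A*N-N*A=2W*N$. Hence $e^{\theta(A-2W)}*N(\theta)*e^{-\theta A}$ does not depend on $\theta$, which proves the first identity. The second is the same statement for the opposite product.

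Put $\GG=(\one+W)^2*\BB*(\one+W')^2$. By \eqref{V} and \eqref{split}, we have $\VV=e^{A-2W}*\GG*e^{A'-2W'}$. For $\bv\subset\bu$, formula \eqref{exp} then expresses $\VV(\bv\cup\bz)$ as the sum of the terms
\begin{equation}\label{terms}
\fgo(\bv_{\so},\bv_{\st})\,\fgo(\bv_{\so},\bv_{\sth})\,\fgo(\bv_{\st},\bv_{\sth})
\prod_{v\in\bv_{\so}}\frac{x\,(v-z-\hbar)}{v-z+\hbar}
\prod_{v\in\bv_{\sth}}\frac{y\,\alpha(v)\,(z-v)}{z-v+2\hbar}\ \GG(\bv_{\st})
\end{equation}
over all partitions $\bv\cup\bz=\bv_{\so}\sqcup\bv_{\st}\sqcup\bv_{\sth}$. No denominator vanishes here. In a nonzero term we must have $z+\hbar\notin\bv_{\so}$ and $z\notin\bv_{\sth}$. But then either of $z\in\bv_{\so}$ and $z+\hbar\in\bv_{\sth}$ would produce the factor $\fgo(z,z+\hbar)=0$. So only the terms with $\bz\subset\bv_{\st}$ survive. In them, the factors
\begin{equation*}
\fgo(v,\bz)=\frac{v-z+\hbar}{v-z-\hbar}\quad(v\in\bv_{\so}),\qquad
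\fgo(\bz,v)=\frac{z-v+2\hbar}{z-v}\quad(v\in\bv_{\sth})
\end{equation*}
reduce the two products in \eqref{terms} to $e^A(\bv_{\so})$ and $e^{A'}(\bv_{\sth})$. Writing $\GG_z(\bv)=\GG(\bv\cup\bz)$, we conclude that $\VV(\bv\cup\bz)=(e^A*\GG_z*e^{A'})(\bv)$.

Now \eqref{TV} becomes an identity between functions on the subsets of $\bu$:
\begin{equation*}
e^{A}*\big(\sT(z|x,y)\,\BB\big)*e^{A'}=\lambda_3(z)\;e^{A}*\GG_z*e^{A'}.
\end{equation*}
Multiplying by $e^{-A}$ on the left and by $e^{-A'}$ on the right, we arrive at
\begin{equation}\label{genmain}
\sT(z|x,y)\,\BB(\bu)=\lambda_3(z)\,\big((\one+W)^2*\BB*(\one+W')^2\big)(\bet).
\end{equation}

Both sides are polynomials in $x$ and $y$, so we may compare the coefficients of $x^{i-1}y^{3-j}$. By \eqref{exp}, on a set $\bv$ of cardinality $n\le2$ the two squares take the values
\begin{equation*}
\frac{\rho_n\,x^n}{\hgo(\bv,z)}\quad\text{and}\quad\frac{\rho_n\,y^n\,\alpha(\bv)}{\hgo(z+\hbar,\bv)},
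\qquad(\rho_0,\rho_1,\rho_2)=(1,2,2),
\end{equation*}
and on larger sets they vanish. Dividing $\rho_{i-1}$ by the $i$-th of the numbers $(-2,2,1)$ from \eqref{gen} gives $2^{i-2}(-1)^{\delta_{i1}}$. Dividing $\rho_{3-j}$ by the $j$-th of the numbers $(-\frac12,1,1)$ gives $2^{3-j}(-1)^{\delta_{j1}}$. The product of these two quotients is $s(i,j)$. This proves \eqref{main} with $\alpha$ in place of $\lambda_2/\lambda_3$.

To identify $\alpha$, take $r=0$ and $i=j=2$ in the formula just proved. The only nonzero term has $\bet_{\so}=\{z+\hbar\}$ and $\bet_{\sth}=\{z\}$. Since $s(2,2)=\fgo(z+\hbar,z)=\hgo(z+\hbar,z)=2$, we get $T_{2,2}(z)\rvac=\lambda_3(z)\alpha(z)\rvac$. Hence $\alpha=\lambda_2/\lambda_3$, and theorem~\ref{mainth} is proved. \qed

\section*{Conclusion}

We have proved the action formulas of \cite{LPRS19} for all nine entries and every highest weight, starting from the original definition of the Bethe vectors. The Yangian double is used only to reach the exchange relations \eqref{exch}, the identity \eqref{square} and the product formula \eqref{product}. The nine formulas are the coefficients of the single identity \eqref{genmain}. In it the sum over partitions is a triple shuffle product, and the bounds on $\#\bet_{\so}$ and $\#\bet_{\sth}$ come from the two squares in \eqref{split}.

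The square root is specific to $\mathfrak{so}_3$, whose vector representation is the symmetric square of the spinor one. We make no claim about the higher rank formulas of \cite{LP21,LPR26a}. It would be interesting to know whether they too can be obtained by cancelling shuffle exponentials.

\end{document}
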